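\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prehomogeneous vector spaces over $\Z$]
{On the leading coefficients of $b$-functions of prehomogeneous vector spaces over $\Z$}
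\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gyoja's conjectural formula for the leading coefficient of the
$b$-function, for every $\Z$-form of every reductive prehomogeneous vector
space. We also prove that the semi-stable locus of a regular $\Z$-form remains a single
orbit in every odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about reductive prehomogeneous vector spaces defined over the
integers. We work in the following setting.

\begin{defn}
\begin{itemize}
\item[(1)]
A {\it $\Z$-form} is a pair $(G,V)$, where $G$ is a reductive group scheme
over $\Z$ and $V$ is a $G$-module, free of finite rank over $\Z$, such that
$G(\C)$ has a Zariski open orbit in $V(\C)$.
\item[(2)]
A polynomial over $\Z$ or over a discrete valuation ring is {\it primitive}
if its coefficients generate the unit ideal.
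\end{itemize}
\end{defn}

Every prehomogeneous vector space of a connected reductive group over $\C$ has
a $\Z$-form: take the Chevalley group scheme and a stable lattice.

Let $f\in\Z[V]$ be a primitive relative invariant of degree $d>0$ with
character $\chi$. The dual module $V^{\vee}$ has a primitive relative
invariant $f^{\vee}$ with character $\chi^{-1}$, unique up to sign. Sato's
$b$-function is defined by
\begin{equation}
\label{eq:b}
f^{\vee}(\partial)f^{s+1}=b(s)f^s,\qquad
b(s)=b_0\prod_{i=1}^d(s+\alpha_i).
\end{equation}
The $\alpha_i$ are positive rational numbers. Let $\nu_i$ be the denominator
of $\alpha_i$. There are integers $e(j)$, almost all zero, such that
\begin{equation}
\label{eq:ej}
\prod_{i=1}^d\bigl(t-\exp(2\pi\sqrt{-1}\,\alpha_i)\bigr)
=\prod_{j\geq 1}(t^j-1)^{e(j)}.
\end{equation}

Over $\C$ one can rescale $b_0$ at will, so it is usually discarded. Over $\Z$
it is determined up to sign. Gyoja \cite{gyoja-Z} conjectured that it is equal
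to $\prod_j(j^j)^{e(j)}$. As we recall it, the conjecture allows a suitable
choice of the $\Z$-form. Nothing below depends on this point, because we treat
all $\Z$-forms.

We write $V_f$ for the open subscheme of $V$ on which $f$ is invertible. Our
result is the following.

\begin{thm} {\bf (Main Theorem)}
\label{thm:main}
Let $(G,V)$ be a $\Z$-form and let $f,f^{\vee}$ be as above.
\begin{itemize}
\item[(1)]
We have
\begin{equation*}
|b_0|=\prod_{j\geq 1}(j^j)^{e(j)}.
\end{equation*}
Equivalently, for every prime $p$,
\begin{equation*}
\ord_p b_0=\sum_{i:\;p\mid\nu_i}\Bigl(\ord_p\nu_i+\frac 1{p-1}\Bigr).
\end{equation*}
\item[(2)]
Suppose that $V_f(\C)$ is a single $G(\C)$-orbit. Let $k$ be an algebraically
closed field of characteristic $p>0$. If $p=2$, suppose also that $\det_V$ is
the character of a relative invariant rational function on $V(\C)$. Then
$V_f(k)$ is a single $G(k)$-orbit.
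\end{itemize}
\end{thm}

We do not assume that $G$ is split or that $V$ is irreducible, and (1) does
not require regularity. A polynomial $f$ as in (2) exists exactly when the
space is regular (see \cite[\S4]{sato-kimura}, \cite[\S0]{gyoja-theory}). The
extra condition for $p=2$ cannot be dropped, and the stabilizers in (2) need
not be smooth. Section \ref{sec:examples} has examples of both phenomena.

The number $b_0$ occurs in the analogues of Sato's fundamental theorem over
finite fields \cite{denef-gyoja} and over finite rings
\cite{cluckers-herremans}. The former contains the constant
$b_0/\prod_j(j^j)^{e(j)}$, which is $\pm1$ by (1). It also follows from (1)
that a non-degenerate $f$ stays non-degenerate modulo $p$ if and only if all
roots of $b(s)$ are $p$-integral (Corollary \ref{cor:nondegenerate}).

Split $\Z$-forms of irreducible spaces were studied by Gyoja in
\cite{gyoja-split}. For an individual space, (1) can be checked once $f$,
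$f^{\vee}$ and the roots are known explicitly. We know of no earlier proof for
general spaces. Statement (2) is clear for all sufficiently large $p$, with a
bound depending on the space. In small characteristic, open orbits have been
found by classification \cite{chen} or by computation in particular
representations, as in \cite{kable-yukie}. Our proofs use no classification.

Both parts come from one estimate: the $p$-adic denominators of the Reynolds
operator grow at most polynomially in the weights. We prove it with Steinberg
modules. This device is due to Haboush \cite{haboush} and to Cline, Parshall,
Scott and van der Kallen \cite{cpsk}, and it was used over general base rings
by Franjou and van der Kallen \cite{franjou-vdk}. For (1), we apply the
estimate to $f^{\vee}(\partial)^mf^m$ and let $m\to\infty$. For (2), we show
that a degenerate orbit modulo $p$ would force the invariant integral of the
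constant function $1$ to vanish. The integration by parts used there is an
elementary form of the Poincar\'e lemma of $p$-adic cohomology
(cf.\ \cite{monsky-washnitzer}).

The sections are arranged as follows. Section \ref{sec:notation} fixes
notation, and Section \ref{sec:b-review} recalls the facts on $b$-functions
which we use. The estimate for the Reynolds operator is proved in Section
\ref{sec:reynolds}. In Section \ref{sec:pairing} we apply it to relative
invariants of an arbitrary representation. Parts (1) and (2) of Theorem
\ref{thm:main} are proved in Sections \ref{sec:leading} and \ref{sec:orbits}.
Section \ref{sec:examples} treats four examples.

\section{Notation}
\label{sec:notation}

A reductive group scheme is a smooth affine group scheme whose geometric
fibers are connected and reductive. If $X$ is an affine scheme over a ring
$A$, then $A[X]$ is its coordinate ring. Base change is indicated by a
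subscript.

We denote by $\cO$ a complete discrete valuation ring of characteristic $0$
whose residue field $k$ is algebraically closed of characteristic $p>0$. The
ring of Witt vectors of $k$ is an example. Let $K$ be the fraction field,
$\varpi$ a uniformizer, and $v$ the valuation with $v(p)=1$. Every reductive
group scheme $G$ over $\cO$ is split, since $\cO$ is strictly henselian.

A {\it $G$-lattice} is a $G$-module which is free of finite rank over $\cO$.
We fix a split maximal torus $T$ and a Borel subgroup containing it. Let $N$
be the number of positive roots and $\rho$ half their sum. For a $G$-lattice
$M$, or a finite dimensional module over $G_K$ or $G_k$, we put
\begin{equation*}
\|M\|=\max\{|\lan\mu,\alpha^{\vee}\ran| \mid
\mu\text{ a weight of }M,\ \alpha\text{ a root}\},
\end{equation*}
with $\|M\|=0$ if this set is empty. If $\chi$ is a character of $G$, then
$R_{\chi}$ is the $G_K$-equivariant projection of $M_K$ onto the subspace on
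which $G_K$ acts by $\chi$. The Reynolds operator is $R=R_1$.

Let $V$ be free of rank $n$, with coordinates $x_1,\ldots,x_n$, and let
$y_1,\ldots,y_n$ be the dual coordinates on $V^{\vee}$. For homogeneous
polynomials $u=\sum_a u_ay^a$ and $h=\sum_a h_ax^a$ of the same degree, we put
\begin{equation}
\label{eq:pairing}
\lan u,h\ran=u(\partial)h=\sum_a a_1!\cdots a_n!\,u_ah_a.
\end{equation}
This pairing is $\GL(V)$-invariant, and it is unchanged if the roles of $V$
and $V^{\vee}$ are exchanged.

\section{Review of $b$-functions}
\label{sec:b-review}

Let $G$ be a connected reductive group over a field of characteristic $0$, and
let $V$ be a representation with an open orbit over the algebraic closure. Let
$f$ be a non-zero polynomial of degree $d>0$ with $f(gx)=\chi(g)f(x)$. The
following facts are known. They are stated over $\C$ in the references, and
the general case follows by extension of scalars.

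\begin{prop}
\label{prop:known}
\begin{itemize}
\item[(1)]
$f$ is homogeneous. For each $m\geq1$, the relative invariant polynomials on
$V^{\vee}$ with character $\chi^{-m}$ span a space of dimension one. It is
spanned by $(f^{\vee})^m$, where $f^{\vee}$ is homogeneous of degree $d$.
\item[(2)]
There is a polynomial $b(s)$ of degree $d$ which satisfies (\ref{eq:b}).
\item[(3)]
The $\alpha_i$ are positive rational numbers, and (\ref{eq:ej}) holds for some
integers $e(j)$.
\end{itemize}
\end{prop}

For (1) and (2), see \cite[\S1]{gyoja-theory} or \cite[Chapter 2]{kimura}. The
first assertion of (3) is Kashiwara's theorem \cite{kashiwara} (see also
\cite[\S2]{gyoja-theory}). For the second, see \cite{denef-gyoja}.

Applying (\ref{eq:b}) repeatedly, we obtain
\begin{equation}
\label{eq:product}
\lan (f^{\vee})^m,f^m\ran=b(0)b(1)\cdots b(m-1).
\end{equation}
The left hand side is symmetric in $f$ and $f^{\vee}$, so they have the same
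$b$-function. Put $F=\grad\log f$ and $F^{\vee}=\grad\log f^{\vee}$. Comparing
the coefficients of $s^d$ in (\ref{eq:b}) and in its dual, we get
\begin{equation}
\label{eq:gradient}
f^{\vee}(F(x))=b_0f(x)^{-1},\qquad f(F^{\vee}(y))=b_0f^{\vee}(y)^{-1}.
\end{equation}

\section{Denominators of the Reynolds operator}
\label{sec:reynolds}

Let $H$ be a split, simply connected, semi-simple group over a field. For a
dominant weight $\lambda$, let $\nabla(\lambda)$ be the induced module and
$\Delta(\lambda)$ the Weyl module with highest weight $\lambda$. We use three
standard facts from \cite{jantzen}.

\begin{itemize}
\item[(a)]
Let $M$ be a finite dimensional $H$-module such that $\lambda+\mu$ is dominant
for every weight $\mu$ of $M$. Then $\nabla(\lambda)\otimes M$ has a
filtration whose factors are the $\nabla(\lambda+\mu)$, each occurring
$\dim M_{\mu}$ times. This follows from the tensor identity (I.4.8) and
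Kempf's vanishing theorem (II.4.5).
\item[(b)]
$\Ext^1_H(\Delta(\lambda),\nabla(\lambda'))=0$ for all dominant
$\lambda,\lambda'$. The space $\Hom_H(\Delta(\lambda),\nabla(\lambda'))$ has
dimension $1$ if $\lambda=\lambda'$ and is zero otherwise (II.4.13).
\item[(c)]
Let $q>1$ be a power of $p$, and let the characteristic be $0$ or $p$. Then
$\nabla((q-1)\rho)\cong\Delta((q-1)\rho)$, and this module is simple of
dimension $q^N$ (II.3.18, II.3.19 in characteristic $p$).
\end{itemize}

\begin{prop}
\label{prop:reynolds}
Let $G$ be a reductive group scheme over $\cO$, $M$ a $G$-lattice and $\chi$ a
character of $G$. If $q>1$ is a power of $p$ with $q>\|M\|$, then
\begin{equation*}
q^NR_{\chi}(M)\subset M.
\end{equation*}
\end{prop}

\begin{proof}
Let $Z$ be the maximal central torus of $G$ and $G'$ the simply connected
cover of the derived group. The lattice $M$ is the direct sum of its weight
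spaces for $Z$. The map $R_{\chi}$ is the projection to the weight space of
$\chi|_Z$, followed by the Reynolds operator of $G'$. So we may assume that
$G=G'$ and $R_{\chi}=R$.

Let $S$ be a $G$-lattice in the simple $G_K$-module with highest weight
$(q-1)\rho$ (see \cite[I.10.4]{jantzen}). The module $S_k$ has dimension $q^N$
and highest weight $(q-1)\rho$, so it is the simple module in (c). For a
$G$-lattice $L$ with $\|L\|<q$ and for $E=K,k$, we put
\begin{equation*}
\Phi(L)=\Hom_G(S,S\otimes L),\qquad
\Phi_E(L)=\Hom_{G_E}(S_E,S_E\otimes L_E).
\end{equation*}
The weight $(q-1)\rho+\mu$ is dominant for every weight $\mu$ of $L$. Hence
(a), (b) and (c) give
\begin{equation}
\label{eq:dim-ext}
\dim\Phi_E(L)=\operatorname{rank}L^T,\qquad
\Ext^1_{G_E}(S_E,S_E\otimes L_E)=0.
\end{equation}
Now $\Phi(L)$ is the intersection of $\Phi_K(L)$ with
$\Hom_{\cO}(S,S\otimes L)$, so it is a direct summand of the latter. Therefore
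$\Phi(L)\otimes k\to\Phi_k(L)$ is injective. It is bijective by
(\ref{eq:dim-ext}).

Consider the exact sequence of $G$-lattices
\begin{equation*}
0\longrightarrow M'\longrightarrow M\stackrel{R}{\longrightarrow}
M''\longrightarrow 0,
\end{equation*}
where $M''=R(M)$ has the trivial action. We have $\|M'\|,\|M''\|<q$. By
(\ref{eq:dim-ext}) for $M'$, the map $\Phi_k(M)\to\Phi_k(M'')$ is surjective.
By Nakayama's lemma, $\Phi(M)\to\Phi(M'')$ is surjective.

Let $z\in M''$. We lift $\mathrm{id}_S\otimes z\in\Phi(M'')$ to an element of
$\Phi(M)=(\operatorname{End}(S)\otimes M)^G$, and take the trace in the first
factor. This gives $z'\in M^G$ with $R(z')=q^Nz$. Since $z'$ is invariant,
$R(z')=z'$. Therefore $q^Nz\in M$.
\end{proof}

\section{The pairing of relative invariants}
\label{sec:pairing}

In this section $G$ is a reductive group scheme over $\cO$, and $V$ is any
$G$-lattice of rank $n$. No open orbit is assumed. Put $c=\max(1,\|V\|)$.

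\begin{prop}
\label{prop:pairing}
Let $h\in\cO[V]$ be homogeneous of degree $l\geq1$.
\begin{itemize}
\item[(1)]
For every homogeneous $u\in\cO[V^{\vee}]$ of degree $l$,
\begin{equation*}
v(\lan u,h\ran)\geq\frac l{p-1}-n(1+\log_pl).
\end{equation*}
\item[(2)]
Suppose that $h$ is a primitive relative invariant with character $\chi$. Then
there is a relative invariant $u\in\cO[V^{\vee}]$, homogeneous of degree $l$
and with character $\chi^{-1}$, such that
\begin{equation*}
v(\lan u,h\ran)\leq\frac l{p-1}+N(1+\log_p(cl)).
\end{equation*}
\end{itemize}
\end{prop}

\begin{proof}
By Legendre's formula, $v(j!)=(j-s_p(j))/(p-1)$, where $s_p(j)$ is the sum of
the digits of $j$ in base $p$. So if $a_1+\cdots+a_n=l$, then
\begin{equation}
\label{eq:legendre}
\frac l{p-1}-n(1+\log_pl)\leq v(a_1!\cdots a_n!)\leq\frac l{p-1}.
\end{equation}

(1) This follows from (\ref{eq:pairing}) and (\ref{eq:legendre}).

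(2) Let $M\subset\cO[V^{\vee}]$ be the homogeneous part of degree $l$. Then
$\|M\|\leq cl$. Let $q$ be the least power of $p$ greater than $cl$, so that
$q\leq pcl$. Choose $a$ such that the coefficient $h_a$ is a unit, and put
\begin{equation*}
u=q^NR_{\chi}(y^a).
\end{equation*}
Then $u\in M$ by Proposition \ref{prop:reynolds}. The action on $M$ is
$(gu)(y)=u(g^{-1}y)$, so $u(gy)=\chi(g)^{-1}u(y)$.

For $u'\in M_K$ we have $\lan gu',h\ran=\chi(g)\lan u',h\ran$. Hence
$\lan\,\cdot\,,h\ran$ vanishes on the kernel of $R_{\chi}$, and
\begin{equation*}
\lan u,h\ran=q^N\lan y^a,h\ran=q^Na_1!\cdots a_n!\,h_a.
\end{equation*}
The assertion follows from (\ref{eq:legendre}).
\end{proof}

\section{The leading coefficient}
\label{sec:leading}

For a rational number $\alpha$ with denominator $\nu$, we put
\begin{equation*}
\psi_p(\alpha)=
\begin{cases}
\ord_p\nu+\dfrac 1{p-1} & \text{if } p\mid\nu,\\[4pt]
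0 & \text{if } p\nmid\nu.
\end{cases}
\end{equation*}
This depends only on the class of $\alpha$ in $\Q/\Z$. The next lemma is
classical.

\begin{lem}
\label{lem:psi}
\begin{itemize}
\item[(1)]
If $\alpha>0$, then as $m\to\infty$,
\begin{equation*}
\ord_p\bigl(\alpha(\alpha+1)\cdots(\alpha+m-1)\bigr)
=m\Bigl(\frac 1{p-1}-\psi_p(\alpha)\Bigr)+O(\log m).
\end{equation*}
\item[(2)]
For $j\geq1$ we have $\sum_{a=1}^j\psi_p(a/j)=j\ord_pj$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $p\mid\nu$, every factor has order $-\ord_p\nu$. Suppose that
$p\nmid\nu$. For each $r\geq1$, the number of factors divisible by $p^r$
differs from $m/p^r$ by at most $1$. This number is zero if
$p^r>\nu(\alpha+m)$. Summing over $r$ gives (1).

(2) Write $j=p^rj'$ with $p\nmid j'$. For $1\leq l\leq r$, there are
$j'(p^l-p^{l-1})$ values of $a$ for which the denominator of $a/j$ has order
$l$ at $p$. So the sum is
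\begin{equation*}
j'\sum_{l=1}^r(p^l-p^{l-1})\Bigl(l+\frac 1{p-1}\Bigr)
=j'\sum_{l=1}^r\bigl(lp^l-(l-1)p^{l-1}\bigr)=jr. \qedhere
\end{equation*}
\end{proof}

\begin{thm}
\label{thm:local}
Let $G$ be a reductive group scheme over $\cO$, and let $V$ be a $G$-lattice
with an open orbit over $\overline K$. Let $f\in\cO[V]$ and
$f^{\vee}\in\cO[V^{\vee}]$ be primitive relative invariants of degree $d>0$
with characters $\chi$ and $\chi^{-1}$. Then
\begin{equation*}
v(b_0)=\sum_{i=1}^d\psi_p(\alpha_i)=\sum_{j\geq1}e(j)\,j\ord_pj.
\end{equation*}
\end{thm}

\begin{proof}
By Gauss's lemma, $f^m$ and $(f^{\vee})^m$ are primitive for all $m\geq1$. We
apply Proposition \ref{prop:pairing} to $h=f^m$. By Proposition
\ref{prop:known} (1), the polynomial $u$ of Proposition \ref{prop:pairing} (2)
is a scalar multiple of $(f^{\vee})^m$. The scalar lies in $\cO$, because
$(f^{\vee})^m$ is primitive. So the upper bound for $v(\lan u,f^m\ran)$ also
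bounds $v(\lan(f^{\vee})^m,f^m\ran)$. Together with Proposition
\ref{prop:pairing} (1), this gives
\begin{equation*}
v(\lan(f^{\vee})^m,f^m\ran)=\frac{md}{p-1}+O(\log m).
\end{equation*}
On the other hand, (\ref{eq:product}) and Lemma \ref{lem:psi} (1) give
\begin{equation*}
v(\lan(f^{\vee})^m,f^m\ran)
=m\Bigl(v(b_0)+\frac d{p-1}-\sum_{i=1}^d\psi_p(\alpha_i)\Bigr)+O(\log m).
\end{equation*}
We divide by $m$ and let $m\to\infty$. This proves the first equality.

The identity (\ref{eq:ej}) says that
$\sum_i[\alpha_i]=\sum_je(j)\sum_{a=1}^j[a/j]$ in the free abelian group on
$\Q/\Z$. So the second equality follows from Lemma \ref{lem:psi} (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The number $b_0$ is rational and non-zero. For each prime $p$, we apply
Theorem \ref{thm:local} over the ring of Witt vectors of
$\overline{\mathbb F}_p$. This shows that $b_0$ and $\prod_j(j^j)^{e(j)}$ have
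the same order at $p$, namely $\sum_i\psi_p(\alpha_i)$.
\end{proof}

\begin{rem}
(1) Theorem \ref{thm:local} allows ramification. So it also applies at each
finite place of a number field at which $G$ has a reductive model and the
lattice is stable.

(2) Proposition \ref{prop:pairing} (1) does not involve the group. Suppose
that $f$ and $f^{\vee}$ have integer coefficients with respect to an arbitrary
lattice in $V_{\Q}$ and its dual. The same proof then shows that
$\prod_j(j^j)^{e(j)}$ divides $b_0$. Thus this integer is the minimum of
$|b_0|$ over all lattices, and every $G$-stable lattice attains it.
\end{rem}

Recall that $f$ is {\it non-degenerate} if the matrix
$H_f=(\partial^2\log f/\partial x_i\partial x_j)$ has non-zero determinant.
The entries of $H_f$ lie in $\Z[V][1/f]$, so this condition also makes sense
modulo $p$.

\begin{cor}
\label{cor:nondegenerate}
In the situation of Theorem \ref{thm:main}, suppose that $f$ is non-degenerate
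over $\Q$. For a prime $p$, the following conditions are equivalent.
\begin{itemize}
\item[(1)] All roots of $b(s)$ belong to $\Z_{(p)}$.
\item[(2)] $F$ defines an isomorphism $V_f\to V^{\vee}_{f^{\vee}}$ over
$\Z_{(p)}$.
\item[(3)] $f$ is non-degenerate modulo $p$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} (1), condition (1) means that $p\nmid b_0$.

The logarithmic derivative of the first identity in (\ref{eq:gradient}) is
$H_f(x)F^{\vee}(F(x))=-F(x)$. Euler's identity gives $H_f(x)x=-F(x)$. So
$F^{\vee}\circ F$ is the identity. Since $F$ is dominant, $F\circ F^{\vee}$ is
the identity too. If $p\nmid b_0$, then (\ref{eq:gradient}) shows that $F$ and
$F^{\vee}$ are morphisms between $V_f$ and $V^{\vee}_{f^{\vee}}$ over
$\Z_{(p)}$. Hence (1) implies (2).

The Jacobian matrix of $F$ is $H_f$, so (2) implies (3). If (3) holds, then
$F$ is dominant modulo $p$. Since $f^{\vee}$ is primitive, $f^{\vee}\circ F$
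is non-zero modulo $p$. Hence $p\nmid b_0$ by (\ref{eq:gradient}).
\end{proof}

\section{Orbits in positive characteristic}
\label{sec:orbits}

We deduce Theorem \ref{thm:main} (2) from a statement about smooth affine
schemes.

\begin{thm}
\label{thm:smooth}
Let $G$ be a reductive group scheme over $\cO$ which acts on a smooth affine
$\cO$-scheme $X$ of relative dimension $n$. Suppose that
\begin{itemize}
\item[(1)] every $G_{\overline K}$-orbit in $X_{\overline K}$ has dimension $n$,
\item[(2)] $\Omega^n_{X/\cO}$ is generated by a $G$-invariant form $\omega$.
\end{itemize}
Then every $G_k$-orbit in $X_k$ has dimension $n$.
\end{thm}

We need two lemmas. In both of them, $X$ is as in the theorem and we fix a
point $x_0\in X(\cO)$.

For $h\in K[X]$, define $\widetilde h\in K[G]$ by $\widetilde h(g)=h(gx_0)$.
The ring homomorphism $h\mapsto\widetilde h$ sends $\cO[X]$ into $\cO[G]$. It
is equivariant if $G$ acts on $K[G]$ by left translation. We put
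\begin{equation*}
I(h)=R(\widetilde h)\in K[G]^G=K.
\end{equation*}
Then $I$ is $K$-linear and $I(1)=1$.

\begin{lem}
\label{lem:stokes}
If $h\omega=d\eta$ for a regular $(n-1)$-form $\eta$ on $X_K$, then $I(h)=0$.
\end{lem}

\begin{proof}
The statement concerns only the generic fiber, and all the data are defined
over a finitely generated field. So we may work over $\C$.

All orbits are open. Hence the orbit of $x_0$ is also closed, and so it is
affine. By Matsushima's theorem \cite{matsushima}, the identity component $H$
of the stabilizer of $x_0$ is reductive. Choose maximal compact subgroups
$U_H\subset H(\C)$ and $U\subset G(\C)$ with $U_H\subset U$.

Let $\Sigma=U/U_H$, and map it to $X(\C)$ by $g\mapsto gx_0$. This map
identifies the complexified tangent spaces of $\Sigma$ with the tangent spaces
of $X$. So $\omega$ pulls back to a non-zero $U$-invariant form of top degree
on $\Sigma$. Such a form is a constant multiple of a real invariant volume
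form. The Reynolds operator is the average over $U$. Therefore
\begin{equation*}
\int_{\Sigma}h\omega=I(h)\int_{\Sigma}\omega,\qquad\int_{\Sigma}\omega\neq0.
\end{equation*}
The first integral is zero by Stokes' theorem.
\end{proof}

Choose a finite dimensional $G_K$-stable subspace $E\subset K[X]$ which
contains $1$ and generates $K[X]$ as an algebra. Let $E^l$ be the span of the
products of $l$ elements of $E$. We say that the elements of $E^l$ have
{\it degree at most $l$}. A fixed derivation of $K[X]$ raises the degree by at
most a constant.

\begin{lem}
\label{lem:small}
There is a constant $C$ with the following property. If $l\geq2$, $h\in E^l$
and $\widetilde h\in\varpi^m\cO[G]$, then
\begin{equation*}
v(I(h))\geq m\,v(\varpi)-C\log l.
\end{equation*}
\end{lem}

\begin{proof}
Let $M$ be the intersection of $\cO[G]$ with the image of $E^l$ in $K[G]$. It
is a $G$-submodule of finite rank of the free $\cO$-module $\cO[G]$ (see
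\cite[II.1.1]{jantzen}). So it is a $G$-lattice. We have $\|M\|\leq cl$, where
$c=\max(1,\|E\|)$.

Take a power $q$ of $p$ with $cl<q\leq pcl$. Since
$\varpi^{-m}\widetilde h\in M$, Proposition \ref{prop:reynolds} shows that
\begin{equation*}
q^N\varpi^{-m}I(h)\in K\cap\cO[G]=\cO. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Suppose that the assertion is false. Let $Y\subset X_k$ be an orbit of minimal
dimension, with its reduced structure. It is closed and smooth, and
$\dim Y<n$. Since $X$ is smooth, we can choose $x_0\in X(\cO)$ whose reduction
lies in $Y$. The connected component of $X$ containing $x_0$ is $G$-stable, so
we may assume that $X$ is integral.

Let $\mathfrak a\subset\cO[X]$ be the ideal of $Y$. As $G_k$ is reduced, we
have
\begin{equation}
\label{eq:ideal}
\widetilde a\in\varpi\cO[G]\qquad\text{for all } a\in\mathfrak a.
\end{equation}
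We shall write $1$ as a sum of functions on which $I$ is arbitrarily small.
All implied constants below are independent of $m$.

\smallskip
{\it Step 1. A decomposition of $1$.}
Let $y\in Y(k)$. Since $Y$ is smooth of dimension less than $n$, there are
$t_1,\ldots,t_n\in\cO[X]$, with $t_1\in\mathfrak a$, whose differentials form
a basis of the cotangent space of $X_k$ at $y$. Define $\gamma\in\cO[X]$ by
\begin{equation}
\label{eq:gamma}
dt_1\wedge\cdots\wedge dt_n=\gamma\,\omega.
\end{equation}
Then $\gamma(y)\neq0$. By the Nullstellensatz, there are finitely many
functions $\gamma_1,\ldots,\gamma_L$ of this kind such that
\begin{equation*}
1=a_0+a_1\gamma_1+\cdots+a_L\gamma_L,\qquad
a_0\in\mathfrak a,\quad a_1,\ldots,a_L\in\cO[X].
\end{equation*}
We raise this identity to the power $(L+1)(2m+1)$ and collect terms. This
gives
\begin{equation}
\label{eq:partition}
1=a_0^{2m+1}u_0+\sum_{i=1}^L\gamma_i^{2m+1}u_i,
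\end{equation}
where $u_0,\ldots,u_L\in\cO[X]$ have degree $O(m)$. We claim that every term
$h$ on the right hand side satisfies
\begin{equation}
\label{eq:claim}
v(I(h))\geq m\,v(\varpi)-O(\log m).
\end{equation}
For $h=a_0^{2m+1}u_0$, this follows from (\ref{eq:ideal}) and Lemma
\ref{lem:small}.

\smallskip
{\it Step 2. Integration by parts.}
Let $h=\gamma^{2m+1}u$ be one of the other terms. Let $t_1,\ldots,t_n$ be as
in (\ref{eq:gamma}), and write $t=t_1$. Define a derivation $\xi$ of $\cO[X]$
by
\begin{equation*}
\xi(a)\,\omega=da\wedge dt_2\wedge\cdots\wedge dt_n.
\end{equation*}
The right hand side is exact. So Lemma \ref{lem:stokes} gives
\begin{equation}
\label{eq:Ixi}
I(\xi(a))=0\qquad\text{for all } a\in K[X].
\end{equation}

Put $B=\cO[X][1/\gamma]$ and $\theta=\gamma^{-1}\xi$. Then $\theta$ is a
derivation of $B$ with $\theta(t)=1$ and $\theta(t_i)=0$ for $i\geq2$. Put
$\phi=\gamma^{2m}u$. We have
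\begin{equation*}
\theta(\gamma^la)=\gamma^{l-2}\bigl(l\,\xi(\gamma)a+\gamma\,\xi(a)\bigr).
\end{equation*}
By induction, $\theta^j\phi$ lies in $\gamma^{2m-2j}\cO[X]$ and has degree
$O(m)$ for $0\leq j\leq m$. Hence
\begin{equation*}
A=\sum_{j=0}^{m-1}\frac{(-1)^j\,t^{j+1}\,\theta^j\phi}{(j+1)!},\qquad
r=\frac{\gamma\,\theta^m\phi}{m!}
\end{equation*}
belong to $K[X]$, and $r$ has degree $O(m)$. The sum for $\theta(A)$
telescopes to $\phi-(-t)^m\theta^m\phi/m!$. So $\xi(A)=h-(-t)^mr$, and
(\ref{eq:Ixi}) gives
\begin{equation}
\label{eq:remainder}
I(h)=(-1)^mI(t^mr).
\end{equation}

\smallskip
{\it Step 3. Integrality of the remainder.}
By (\ref{eq:gamma}), the morphism
$(t_1,\ldots,t_n):\Spec B\to\mathbb A^n_{\cO}$ is \'etale. So there is a
unique $\cO$-algebra homomorphism $B\to B[[z]]$ which is the identity modulo
$z$, sends $t_1$ to $t_1+z$, and fixes $t_2,\ldots,t_n$. By the same
uniqueness over $K$, it is equal to $\sum_jz^j\theta^j/j!$. Therefore
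$\theta^m/m!$ preserves $B$, and $r\in B$.

It follows that $\widetilde r\in K[G]\cap\cO[G][1/\widetilde\gamma]$. The ring
$\cO[G]/\varpi\cO[G]=k[G]$ is an integral domain. The image of
$\widetilde\gamma$ in it is non-zero, because $\gamma$ does not vanish
identically on the orbit $Y$. Hence $\widetilde r\in\cO[G]$.

By (\ref{eq:ideal}), $\widetilde t^{\,m}\widetilde r\in\varpi^m\cO[G]$. Now
(\ref{eq:claim}) follows from (\ref{eq:remainder}) and Lemma \ref{lem:small}.

\smallskip
Finally, (\ref{eq:partition}) and (\ref{eq:claim}) give
$0=v(I(1))\geq m\,v(\varpi)-O(\log m)$. This is a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The complement of the open orbit is a hypersurface, so the space is regular.
Hence $\det_V^2$ is the character of a relative invariant rational function
$\delta$ (see \cite[\S4]{sato-kimura}). The function $\delta$ is unique up to
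a scalar, and it has no zeros or poles on $V_f(\C)$. So we may take it to be a
unit of $\Q[V][1/f]$. By Gauss's lemma, we may rescale it to be a unit of
$\Z[V][1/f]$.

Let $\cO$ be the ring of Witt vectors of $k$. If $p\neq2$, we put
\begin{equation*}
X=\{(x,z)\in V_f\times\mathbb G_m\mid z^2=\delta(x)\},\qquad
\omega=z^{-1}dx_1\wedge\cdots\wedge dx_n.
\end{equation*}
The group acts on $X$ by $g(x,z)=(gx,\det_V(g)z)$.

If $p=2$, then by assumption there is a relative invariant $\delta_1$ with
character $\det_V$. As before, we may take it to be a unit of $\Z[V][1/f]$. We
put $X=V_f$ and $\omega=\delta_1^{-1}dx_1\wedge\cdots\wedge dx_n$.

In both cases $X\to V_f$ is equivariant, finite, \'etale and surjective over
$\cO$. So $X$ satisfies the assumptions of Theorem \ref{thm:smooth}. Therefore
every $G_k$-orbit in $(V_f)_k$ has dimension $n$, and so it is open. The
variety $(V_f)_k$ is non-empty because $f$ is primitive, and it is
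irreducible. Hence it is a single orbit.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

Following \cite{kable-yukie}, we call $w\in V(\Z)$ {\it universally generic}
if its orbit is open over every algebraically closed field. Theorem
\ref{thm:main} (2) gives a test for this property.

\begin{cor}
\label{cor:universal}
Suppose that $V_f(\C)$ is a single orbit and that $\det_V$ is the character of
a relative invariant. Then $w\in V(\Z)$ is universally generic if and only if
$f(w)=\pm1$.
\end{cor}

\section{Examples}
\label{sec:examples}

The roots of the $b$-functions below are taken from the table in
\cite{kimura}. The individual values of $b_0$ are given as illustrations, and
we do not claim that they are new.

\subsection{Case I}

Let $V$ be the lattice of binary cubic forms, with coefficients
$x_0,\ldots,x_3$, and let $G=\GL_2$. Then
\begin{align*}
f&=x_1^2x_2^2-4x_0x_2^3-4x_1^3x_3-27x_0^2x_3^2+18x_0x_1x_2x_3,\\
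f^{\vee}&=3y_1^2y_2^2-4y_0y_2^3-4y_1^3y_3-y_0^2y_3^2+6y_0y_1y_2y_3.
\end{align*}
The $\alpha_i$ are $1,1,\frac56,\frac76$. So Theorem \ref{thm:main} gives
$|b_0|=2^43^3=432$.

This can be checked directly. For $w=(0,1,1,0)$ we have $f(w)=1$ and
$F(w)=(-4,2,2,-4)$. By (\ref{eq:gradient}), $b_0=f^{\vee}(F(w))=432$.

\subsection{Case II}

Let $G=\GL_5\times\GL_4$ and $V=\wedge^2\Z^5\otimes\Z^4$. Let $f$ be the
relative invariant of degree $40$. Then $b(s)/b_0$ is
\begin{multline*}
(s+1)^8\bigl\{(s+\tfrac23)(s+\tfrac43)(s+\tfrac34)(s+\tfrac54)
(s+\tfrac56)(s+\tfrac76)\bigr\}^4\\
\times\bigl\{(s+\tfrac7{10})(s+\tfrac9{10})(s+\tfrac{11}{10})
(s+\tfrac{13}{10})\bigr\}^2.
\end{multline*}
Each of the denominators $1,3,4,6,10$ occurs eight times. So
$|b_0|=2^{56}3^{24}5^{10}$. By Corollary \ref{cor:nondegenerate}, $f$ is
non-degenerate modulo $p$ if and only if $p\geq7$.

\subsection{Case III}

Let $G=\GL_2$ act on the lattice of integral symmetric $2\times2$ matrices,
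and let $f=\det$. The character of $f$ is $(\det g)^2$, while
$\det_V=(\det g)^3$. So the condition for $p=2$ in Theorem \ref{thm:main} (2)
fails.

The conclusion fails too. In characteristic $2$, the identity matrix and the
alternating matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ lie in different
orbits of $V_f(k)$.

\subsection{Case IV}

Let $G=\GL_5\times\GL_3$ and $V=\wedge^2\Z^5\otimes\Z^3$. Tajima and Yukie
\cite[\S6]{tajima-yukie} construct a relative invariant $P\in\Z[V]$ with
character $(\det g_1)^{12}(\det g_2)^{10}$, and a point $w'\in V(\Z)$ with
$P(w')=1$. They prove that $V_P(k)$ is a single orbit if $p\neq2$. They also
note that in characteristic $2$, the dimension of the Lie algebra of the
stabilizer of $w'$ differs from $4=\dim G-\dim V$.

The character of $P$ is $\det_V$. So $V_P(k)$ is a single orbit for $p=2$ as
well, and $w'$ is universally generic by Corollary \ref{cor:universal}. In
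characteristic $2$ its stabilizer therefore has dimension $4$ and is not
smooth.

\begin{thebibliography}{99}

\bibitem{chen}
Z.~Chen.
A classification of irreducible prehomogeneous vector spaces over an
algebraically closed field of characteristic $p$, I, II.
{\em Chinese Ann. Math. Ser. A}, 6, 1985, and 9, 1988.

\bibitem{cpsk}
E.~Cline, B.~Parshall, L.~Scott, and W.~van der Kallen.
Rational and generic cohomology.
{\em Invent. Math.}, 39:143--163, 1977.

\bibitem{cluckers-herremans}
R.~Cluckers and A.~Herremans.
The fundamental theorem of prehomogeneous vector spaces modulo $p^m$
(with an appendix by F.~Sato).
{\em Bull. Soc. Math. France}, 135:475--494, 2007.

\bibitem{denef-gyoja}
J.~Denef and A.~Gyoja.
Character sums associated to prehomogeneous vector spaces.
{\em Compositio Math.}, 113:273--346, 1998.

\bibitem{franjou-vdk}
V.~Franjou and W.~van der Kallen.
Power reductivity over an arbitrary base.
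{\em Doc. Math.}, Extra volume Suslin:171--195, 2010.

\bibitem{gyoja-theory}
A.~Gyoja.
Theory of prehomogeneous vector spaces without regularity condition.
{\em Publ. Res. Inst. Math. Sci.}, 27:861--922, 1991.

\bibitem{gyoja-Z}
A.~Gyoja.
$\Z$-forms of representations of reductive groups and prehomogeneous vector
spaces.
{\em RIMS K\^oky\^uroku}, 924, 1995.

\bibitem{gyoja-split}
A.~Gyoja.
Split $\Z$-forms of irreducible prehomogeneous vector spaces.
{\em RIMS K\^oky\^uroku}, 924, 1995.

\bibitem{haboush}
W.J. Haboush.
Reductive groups are geometrically reductive.
{\em Ann. of Math. (2)}, 102:67--83, 1975.

\bibitem{jantzen}
J.C. Jantzen.
{\em Representations of algebraic groups}.
American Mathematical Society, Providence, RI, 2nd edition, 2003.

\bibitem{kable-yukie}
A.C. Kable and A.~Yukie.
On the space of quadruples of quinary alternating forms.
{\em J. Pure Appl. Algebra}, 186:277--295, 2004.

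\bibitem{kashiwara}
M.~Kashiwara.
$B$-functions and holonomic systems.
{\em Invent. Math.}, 38:33--53, 1976.

\bibitem{kimura}
T.~Kimura.
{\em Introduction to prehomogeneous vector spaces}.
American Mathematical Society, Providence, RI, 2003.

\bibitem{matsushima}
Y.~Matsushima.
Espaces homog\`enes de Stein des groupes de Lie complexes.
{\em Nagoya Math. J.}, 16:205--218, 1960.

\bibitem{monsky-washnitzer}
P.~Monsky and G.~Washnitzer.
Formal cohomology I.
{\em Ann. of Math. (2)}, 88:181--217, 1968.

\bibitem{sato-kimura}
M.~Sato and T.~Kimura.
A classification of irreducible prehomogeneous vector spaces and their
relative invariants.
{\em Nagoya Math. J.}, 65:1--155, 1977.

\bibitem{tajima-yukie}
K.~Tajima and A.~Yukie.
On the GIT stratification of prehomogeneous vector spaces III.
arXiv preprint, 2020.

\end{thebibliography}

\end{document}
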